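# On the nonlinear instability of bimetric structure formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bimetric cosmology has a gradient instability at early times in linear perturbation theory. Exact homogeneous overdensities do not display it, and it has been suggested that it is a gauge artifact or is removed by nonlinear terms. We show that for dust neither is the case. We reduce the general spherically symmetric equations to a Monge–Ampère system and construct solutions with a regular centre and four free radial profiles. Whenever the squared sound speed is negative, there are exact solutions that start arbitrarily close to the homogeneous one and reach arbitrarily large curvature in an arbitrarily short time. At early times on the finite branch, the curvature of the physical metric diverges, while the density contrast stays arbitrarily small.

## 1 Introduction

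Ghost-free bimetric gravity describes two interacting metrics $g$ and $f$, with matter coupled to $g$ [1, 2]. Its Friedmann–Lemaître–Robertson–Walker (FLRW) solutions can accelerate without a cosmological constant, and they continue to be fitted to data [3, 4]. On the favoured finite branch, however, the scalar graviton has a negative squared sound speed at early times [5–7]. This epoch can be moved into the remote past by approaching the general relativity limit [8]. Otherwise, one must decide whether the instability is real.

There have been two reasons for doubt. The first is the Vainshtein mechanism. In a sub-horizon, adiabatic approximation, Aoki, Maeda and Namba found radially stable configurations with a nonlinear Stückelberg field [9]. Related arguments that nonlinear terms cure the instability appear in [10, 11].

The second is the exact solution of Högås, Torsello and Mörtsell [12]. They showed that a bidiagonal, homogeneous overdensity evolves as a well-behaved FLRW universe, and suggested that the linear instability may be a gauge effect. Their attempt at a Lemaître–Tolman–Bondi (LTB) model reduced to FLRW, and general profiles were left to numerical work such as [13].

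Here we treat general profiles analytically, using several known ideas. The scalar constraint is obtained from the curl of the vector constraint, as in massive gravity [14, 15]. In spherical symmetry it fixes the ratio of lapses, which was computed in 3+1 variables in [16]. The use of analytic solutions to prove nonlinear instability of elliptic Cauchy problems follows Métivier [17]; see also [18]. Those theorems give a failure of Hölder continuity. To reach a singularity we add a choice of time modelled on the classical partial Legendre transform.

**Summary of results.** Section 2.1 gives an exact, gauge-invariant criterion for whether the radial scalar graviton is hyperbolic or elliptic. Section 2.2 constructs bimetric LTB solutions without assuming bidiagonality. Section 2.3 contains the main result: in the gradient-unstable epoch, both the background and the homogeneous overdensities of [12] are nonlinearly unstable within spherical symmetry. Section 2.4 proves the same on a three-torus, where there is no boundary.

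**Notation.** Tildes refer to $f$ and overbars on fields to FLRW values at a reference instant. Dots and primes denote $\partial_\tau$ and $\partial_r$, and a subscript $y$ denotes $d/dy$. Frame indices take the values $0,1$ and are moved with $\mathrm{diag}(-1,1)$. We write $\bar a:=1-a$ and sum over repeated indices, barred or not. For a $2\times2$ matrix, $\hat s:=(\operatorname{tr}s)\mathbb 1-s$.

**Bimetric gravity.** We use the conventions of [12], with the length scale absorbed in the $\beta_n$:
$$
G^\mu{}_\nu=\kappa_g(\rho u^\mu u_\nu+V^\mu{}_\nu),\qquad \tilde G^\mu{}_\nu=\kappa_f\tilde V^\mu{}_\nu, \tag{1.1}
$$
$$
V=-\sum_{n=0}^3\beta_n\sum_{i=0}^n(-1)^{n+i}e_i(S)S^{n-i}. \tag{1.2}
$$
Here $S=(g^{-1}f)^{1/2}$ is the principal root and the $e_i(S)$ are its elementary symmetric polynomials. The tensor $\tilde V$ follows from $V$ by $S\to S^{-1}$ and $\beta_n\to\beta_{4-n}$. The dust stress–energy is conserved.

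## 2 Structure formation

### 2.1 Exact reduction

Let $d\Omega_k^2$ be the metric of the unit sphere ($k=1$) or the plane ($k=0$). The general pair of metrics with this common symmetry is
$$
ds_g^2=e_ae^a+R^2d\Omega_k^2,\qquad ds_f^2=\tilde e_a\tilde e^a+\tilde R^2d\Omega_k^2 . \tag{2.1}
$$
Then $S=\mathrm{diag}(s,y,y)$, with $y:=\tilde R/R>0$ and a $2\times2$ block $s$. We take $e^0$ along the dust flow and $\tilde e^a=s^a{}_be^b$. The symmetry of $s$ reads
$$
e_a\wedge\tilde e^a=0. \tag{2.2}
$$
Conversely, frames obeying (2.2) give the principal root if $\operatorname{tr}s>0$ and $\det s>0$.

Define $b_n:=\beta_n+\beta_{n+1}y$ and
$$
\begin{gathered}
Q:=b_0+yb_1,\qquad P:=b_1+yb_2,\qquad W:=b_2+yb_3,\\
D:=\kappa_g(Q+yP)-\kappa_f(W+P/y).
\end{gathered}\tag{2.3}
$$
We assume $P\neq0$, which excludes the algebraic branch. The bimetric stress–energies are
$$
\begin{aligned}
V^a{}_b&=-(Q+P\hat s)^a{}_b, & -V^\theta{}_\theta&=\Pi:=b_0+b_1\operatorname{tr}s+b_2\det s,\\
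\tilde V^a{}_b&=-y^{-2}(W+Ps^{-1})^a{}_b, & -\tilde V^\theta{}_\theta&=\tilde\Pi:=\frac{b_1+b_2\operatorname{tr}s+b_3\det s}{y\det s}.
\end{aligned}\tag{2.4}
$$
The two-dimensional connections are defined by
$$
de^a=-\omega\wedge e^{\bar a},\qquad d\tilde e^a=-\tilde\omega\wedge\tilde e^{\bar a}, \tag{2.5}
$$
and $\nabla,\tilde\nabla$ denote their covariant exterior derivatives. With $R_a$ and $\tilde R_a$ the gradients of the area radii in their own frames, set
$$
\mu:=\frac{k-R_aR^a}{R^2},\qquad \tilde\mu:=\frac{k-\tilde R_a\tilde R^a}{\tilde R^2},\qquad q_a:=\frac{\tilde R_a-R_a}{R}. \tag{2.6}
$$

For (2.1), $G_{ab}=-2\nabla_a\nabla_bR/R+(2\Box R/R-\mu)g_{ab}$, and $G^\theta{}_\theta$ is $\Box R/R$ minus the two-dimensional Gauss curvature. The $g$-equations are therefore equivalent to
$$
dR=R_ae^a,\qquad \nabla R_a=\frac{R\mu}{2}e_a-\frac{J_a}{2R}, \tag{2.7a}
$$
$$
d\omega=\mathcal K\,e^0\wedge e^1,\qquad \mathcal K:=\mu-\frac{\operatorname{tr}J}{2R^2}+\kappa_g\Pi. \tag{2.7b}
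$$
The $f$-equations are the same with tildes and $\kappa_f$, the trace being taken in the frame $\tilde e^a$. With $n_a:=(0,1)$, the sources are
$$
J_a=\kappa_gR^2(Qe_a+P\tilde e_a+\rho n_ae^1),\qquad \tilde J_a=\kappa_fR^2(W\tilde e_a+Pe_a). \tag{2.8}
$$
The dust equations are
$$
\omega\wedge e^1=0,\qquad d(\rho R^2e^1)=0. \tag{2.9}
$$

The bimetric conservation law determines the difference of the connections (see appendix B for this step and the next):
$$
\Delta:=\omega-\tilde\omega=\frac2P\,q_a\,(b_1e^{\bar a}+b_2\tilde e^{\bar a}). \tag{2.10}
$$
Taking its curl turns the $f$-version of (2.7b) into an algebraic equation. With $h:=s-y\mathbb 1$ and $\chi:=\beta_1\tilde\mu-\beta_3\mu$, it is
$$
\mathcal C:=P(4D+\kappa_g\rho)+(PD)_y\operatorname{tr}h+\kappa_g\rho P_y\,h^0{}_0+(P_yD_y-2\chi)\det h-2\Sigma=0, \tag{2.11}
$$
where
$$
\Sigma:=\Big(\beta_1-\frac{4b_1^2}{P}\Big)q^2+\Big(\frac{4b_1b_2}{P}-\beta_2\Big)(2\,q\!\cdot\! s\!\cdot\! q-q^2\operatorname{tr}s)+\Big(\frac{4b_2^2}{P}-\beta_3\Big)q^2\det s. \tag{2.12}
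$$

Equation (2.11) has the Monge–Ampère form $\mathcal A_0+\operatorname{tr}(\mathcal Ah)+\mathcal A_2\det h=0$, with coefficients independent of $h$. Its derivative with respect to $h$ is $Z:=\mathcal A+\mathcal A_2\hat h$.

Derivatives of $s$ occur only in the second equation of (2.5). All other variables obey ordinary differential equations along the dust flow, see (B.8). Across any other characteristic, with normal $\xi_a$, (2.2) and (2.5) force the jump in $\partial s_{ab}$ to be proportional to $\xi_a\xi_b$. Then (2.11) requires $Z^{ab}\xi_a\xi_b=0$. This has two real solutions if $\det(Z^a{}_b)>0$ and none if $\det(Z^a{}_b)<0$. On shell,
$$
\det Z=\det\mathcal A+\mathcal A_2\big[\operatorname{tr}(\mathcal Ah)+\mathcal A_2\det h\big]=\det\mathcal A-\mathcal A_0\mathcal A_2 . \tag{2.13}
$$

On the dynamical FLRW branch, and at any regular centre (section 2.2), $q_a=0$ and $s=\mathrm{diag}(N,y)$. There $Z=\mathrm{diag}(Z_0,Z_1)$, and the squared sound speed is $c^2=Z_1/Z_0$, with
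$$
\begin{gathered}
Z_0=(PD)_y+\kappa_g\rho P_y,\qquad N-y=-\frac{P(4D+\kappa_g\rho)}{Z_0},\\
Z_1=(PD)_y+\mathcal A_2(N-y),\qquad \mathcal A_2=P_yD_y-2\chi .
\end{gathered}\tag{2.14}
$$
Appendix A checks this against linear theory. In summary:

**Result 1.** *For $P\ne0$, the field equations are equivalent to (2.2), (2.5), (2.7a) in both sectors, (2.7b) for $g$, and (2.9)–(2.11). The radial scalar graviton is hyperbolic or elliptic according as the scalar $\det\mathcal A-\mathcal A_0\mathcal A_2$ is positive or negative. This scalar does not depend on the block $s$, however large.*

### 2.2 Lemaître–Tolman–Bondi solutions

Take $k=1$, let $r$ be comoving with the dust, and write
$$
\begin{gathered}
e^0=\alpha\,d\tau+B\,dr,\qquad e^1=A\,dr,\qquad \omega=\Theta\,dr,\\
\tilde e^0=\tilde\alpha\,d\tau+\tilde B\,dr,\qquad \tilde e^1=v\,d\tau+\tilde A\,dr .
\end{gathered}\tag{2.15}
$$
Equation (2.2) becomes $\alpha\tilde B-\tilde\alpha B=-Av$, and
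$$
\alpha A\,s^0{}_0=\tilde\alpha A,\quad \alpha A\,s^1{}_1=\alpha\tilde A-Bv,\quad \alpha A\,s^0{}_1=-Av,\quad \alpha A\det s=\tilde\alpha\tilde A-\tilde Bv. \tag{2.16}
$$
Thus $\alpha A\,\mathcal C$ is linear in $(\alpha,\tilde\alpha,v)$. For constants $\lambda$ and $\bar N$ we impose the gauge
$$
\alpha+\lambda(\tilde\alpha-\bar N\alpha)=1. \tag{2.17}
$$
Together, (2.2), (2.11) and (2.17) are three linear equations for $(\alpha,\tilde\alpha,v)$.

With $R=ra$ and $R_0=HR$, the dynamical variables are
$$
U=(B,\tilde B,\tilde A;\ A,\Theta,\rho,a,y,H,R_1,q_0,q_1,\mu,\tilde\mu). \tag{2.18}
$$
Of these, $B,\tilde B,q_1$ are odd in $r$ and the rest are even. Their evolution equations, listed in (B.7) and (B.8), have the form
$$
\dot U=\partial_r\mathsf F_1(U)+\mathsf F_2(r,U)+r^{-1}\mathsf F_3(r,U). \tag{2.19}
$$
The $\mathsf F_i$ are rational, $\mathsf F_3$ is odd, and $\mathsf F_1$ consists of $(\alpha,\tilde\alpha,v)$ in the first three slots. The denominators are $A,a,y,P$ and the determinant of the linear system. In particular, nothing is divided by $\alpha$.

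The constraints are (2.6) and the $r$-components of (2.7a). They propagate (appendix B).

On the initial slice, set $A=1$ and $B=0$ and choose $\rho,\Theta,\tilde A,\tilde B$ freely. The constraints are then the ordinary differential equations (B.9). These have a unique solution regular at $r=0$, where
$$
\begin{gathered}
a=R_1=1,\qquad y=\tilde A,\qquad H=\Theta,\qquad q_a=0,\\
3\mu=\kappa_g(\rho+Q+yP),\qquad 3y^2\tilde\mu=\kappa_f(W+P/y).
\end{gathered}\tag{2.20}
$$

Now take $\lambda=0$, so that $\tau$ is the proper time of the dust. The determinant of the linear system is then a nonzero multiple of $Z^0{}_0$. Call the data *admissible* on $r\le r_*$ if $a,y,R_1,\tilde R_1,\operatorname{tr}s,\det s$ are positive there and $PZ^0{}_0\neq0$.

Admissible analytic data extend holomorphically to a neighbourhood of $[-r_*,r_*]$. Apply the lemma of appendix C, with $\mathsf J=0$ and $\nu=0$, to the deviation of $U$ from its initial value. This gives an analytic solution for small $|\tau|$. It is unique, since (2.19) fixes all Taylor coefficients in $\tau$.

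The centre remains regular. By (B.8), $R_1=\tilde R_1=1$ at $r=0$ for all $\tau$, and the constraints then give $A=a$ and $\tilde A=ya$ there. Together with the parities, this makes both metrics analytic in Cartesian coordinates. We have shown:

**Result 2.** *Let $\rho,\Theta,\tilde A$ be even and $\tilde B$ odd analytic functions of $r$, with $y>0$, $N>0$ and $PZ_0\neq0$ at $r=0$. They generate a unique analytic solution with a regular centre, for some time, on every ball where the data are admissible. Such balls exist. If the profiles are uniformly close enough to those of an admissible FLRW ball, the whole ball is allowed.*

### 2.3 Instability of a homogeneous overdensity

Consider a dynamical-branch FLRW solution at an instant when
$$
\bar\rho,\ \bar y,\ \bar N>0,\qquad PD_y\ne0,\qquad c^2=:-\nu^2<0\quad(\nu>0). \tag{2.21}
$$
Its spatial curvature is arbitrary, so it may be the background or the interior of the overdensity of [12]. Let $r$ be proper distance at that instant. Fix $0<r_1<r_*$, with $\bar R'>0$ on $[0,r_*]$.

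**Choice of time.** In (2.17), take the background value of $N$ and
$$
\lambda:=\bar{\mathcal A}_2/\bar Z_1 . \tag{2.22}
$$
Define
$$
\phi:=\tilde B-\bar NB,\qquad \psi:=\tilde A-\bar yA,\qquad p:=\tilde\alpha-\bar N\alpha,
$$
so that $\alpha=1-\lambda p$. We call $\phi,\psi$ the fast variables. The slow variables are $B+\lambda\phi$ and those after the semicolon in (2.18). Their evolution equations contain no $r$-derivatives, because $\alpha'+\lambda p'=0$.

Suppose the slow variables have their background values, so that $A=1$ and $B=-\lambda\phi$, while $\phi$ and $\psi$ are arbitrary. Then (2.2) reads $-v=\alpha\phi-Bp=\phi$. Expanding $\mathcal C$ about its background zero gives, exactly,
$$
\alpha\,\mathcal C=\bar Z_0\,p+\bar Z_1(\alpha\psi-Bv)+\lambda\bar Z_1(p\psi-\phi v)=\bar Z_0\,p+\bar Z_1\psi .
$$
Hence
$$
p=\nu^2\psi,\qquad v=-\phi, \tag{2.23}
$$
and the determinant of the linear system does not depend on $\phi,\psi$. The principal part of the evolution is then $\dot\phi=\nu^2\psi'$, $\dot\psi=-\phi'$. In this gauge, the nonlinear scalar graviton obeys the Cauchy–Riemann equations at any amplitude. It remains to control the slow variables.

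**Initial data.** For $\vartheta,\Phi_1>0$, let
$$
\Phi(\zeta):=-\vartheta\log\big[1-(1-e^{-\Phi_1/\vartheta})\zeta\big].
$$
On $|\zeta|\le1$ this is holomorphic and $O(|\zeta|)$, with
$$
|\operatorname{Im}\Phi|\le\pi\vartheta/2,\qquad \operatorname{Re}\Phi\ge-\vartheta\log2,\qquad \Phi(1)=\Phi_1. \tag{2.24}
$$
Fix $\vartheta$, $\Phi_1$, an integer $j\ge1$ and an integer $n>4j$. All limits below refer to a small parameter $w\to0$. Set
$$
w_1:=w^{5/4},\qquad w_2:=w^{11/8},\qquad T:=w/\nu,\qquad z_0:=r_1+i(w+2w_2+w_1).
$$
For a small fixed $d<r_1/2$, complexify $r$ to the star-shaped domain
$$
\Omega:=\{|\operatorname{Re}z|<r_*+d,\ |\operatorname{Im}z|<w+2w_2\}\cup\{|z|<d\}.
$$
Define
$$
\begin{gathered}
F(z):=\Phi\Big(\Big[\frac{iw_1}{z_0-z}\Big]^n\Big),\\
\psi_0(z):=F(z)+F(-z)+\overline{F(\bar z)}+\overline{F(-\bar z)} .
\end{gathered}\tag{2.25}
$$
Since $|z-z_0|\ge w_1$ on $\Omega$, the function $\psi_0$ is holomorphic and uniformly bounded there. It is even, and real on the real axis. As free data we take
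$$
\rho=\bar\rho,\qquad \Theta=\bar H,\qquad \tilde B=0,\qquad \tilde A=\bar y+\psi_0 .
$$

On $|z|<d$ we have $\psi_0=O(w_1^n)$, so the solution of (B.9) differs from the background by $O(w_1^n)$ there. Outside the disc, (B.9) is a regular system that is affine in $\psi_0$. Along any ray from the origin in $\Omega$,
$$
\int|\psi_0|\,|dz|\le C\int_{-\infty}^{\infty}\min\big(1,(w_1/|x|)^n\big)\,dx=O(w_1).
$$
By Grönwall's inequality, the slow variables extend holomorphically to $\Omega$ and differ from the background by $O(w_1)$.

On the part of $\Omega$ where $|\operatorname{Im}z|<w/2$ or $|z|<d$, we have $\psi_0=O(w^{n/4})$. The same argument bounds all deviations there by $O(w^{n/4})$. By (2.19), each $\tau$-derivative costs one $r$-derivative. Cauchy's estimates therefore show that all spacetime derivatives of $g$ and $f$ of order at most $j$ differ from FLRW by $O(w^{n/4-j})\to0$ on the real initial slice. Near the centre this also holds in Cartesian coordinates, since the disc has a fixed radius.

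**Evolution.** Write the slow variables as their initial background values plus $w^{1/2}Y$. From now on let $U=(\phi,\psi,Y)$, with the norm $\max(|\psi\pm i\phi/\nu|,|Y|)$. Its initial value $U_0$ is bounded by $\varrho/2$ on $\Omega$, for some $\varrho$ independent of $w$.

For $|U|\le2\varrho$ and small $w$, the linear system is invertible, and (2.23) holds up to $w^{1/2}$ times a bounded holomorphic function of $U$. Hence
$$
\dot U=\mathsf J\,\partial_zU+w^{1/2}\,\partial_z\mathsf G_1(U)+w^{-1/2}\big[\mathsf G_2(z,U)+z^{-1}\mathsf G_3(z,U)\big], \tag{2.26}
$$
where $\mathsf J(\phi,\psi,Y):=(\nu^2\psi,-\phi,0)$. The $\mathsf G_i$ are bounded and holomorphic uniformly in $w$, and $\mathsf G_3$ is odd. The operator $e^{\tau\mathsf J\partial_z}$ translates the argument of $\psi\pm i\phi/\nu$ by $\pm i\nu\tau$ and leaves $Y$ unchanged.

Apply the lemma of appendix C with $\sigma_*=w_2$ and $\sigma_0=w+\frac32w_2$. Since $\sigma_0\le2w$, both perturbing terms in (2.26) satisfy (C.1) with $\eta=O(w^{1/2})$. Thus $\eta T/\sigma_*=O(w^{1/8})$, and the hypotheses hold for small $w$. The solution exists on $[0,T]\times[-r_*,r_*]$, and for $0\le r\le r_*$ it satisfies, uniformly,
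$$
\psi+i\phi/\nu=F(r+i\nu\tau)+o(1),\qquad p=\nu^2\psi+o(1),\qquad v=-\phi+o(1). \tag{2.27}
$$
Here we used that the last three terms of $\psi_0$ in (2.25) are $O(w^{n/4})$ at $z=r+i\nu\tau$. The slow variables, including $\rho$, change by $O(w^{1/2})$. At any fixed distance from $r_1$, the fast variables tend to zero. At $(\tau,r)=(T,r_1)$, since $w_2/w_1\to0$,
$$
\psi\to\Phi_1,\qquad \phi\to0. \tag{2.28}
$$

**The square root.** By (2.24) and (2.27), for small $w$,
$$
|B|,|\tilde B|,|v|\le C\vartheta,\qquad \psi,\ p\ge-C\vartheta,
$$
where $C$ depends only on the background. Let $p_0:=1/(2+2|\lambda|)$ and choose $\vartheta$ small, independently of $\Phi_1$.

Suppose $\alpha\ge0$. If $p\le p_0$, then $\alpha\ge1/2$ and $\tilde\alpha=\bar N\alpha+p\ge\bar N/4$. If $p>p_0$, then $\tilde\alpha>p_0$. Also $\tilde A\ge\bar y/2$. By (2.16), there is a constant $c_*>0$ such that
$$
\alpha A\operatorname{tr}s\ge c_*,\qquad \alpha A\det s\ge c_*,\qquad A>|B|,\qquad \tilde A>|\tilde B| . \tag{2.29}
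$$
As long as $\alpha>0$, we therefore have a regular solution of (1.1) with the principal root, and the slices are spacelike for both metrics.

**Curvature.** Let $I:=G^\mu{}_\nu G^\nu{}_\mu$, which equals the square of the Ricci tensor of $g$. The radial block of the Einstein tensor is $\mathcal G=\kappa_g(\rho\,u\otimes u-Q-P\hat s)$, and
$$
I\ge\operatorname{tr}\mathcal G^2=(\operatorname{tr}\mathcal G)^2-2\det\mathcal G. \tag{2.30}
$$

If $\lambda>0$, take $\Phi_1=2/(\lambda\nu^2)$. Then $\alpha\to1$ on the initial slice, while $\alpha(T,r_1)\to-1$. So there is a first time $\tau_s<T$ at which $\alpha$ vanishes somewhere. Approach that point along its dust worldline. By (2.29), $|\operatorname{tr}\mathcal G|$ is at least a positive constant times $1/\alpha$ for small $\alpha$. On the other hand, $\det\mathcal G$ is affine in $s^0{}_0$, $s^1{}_1$ and $\det s$, so it is $O(1/\alpha)$ by (2.16). Hence $I\to+\infty$.

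If $\lambda\le0$, then $\alpha\ge1/2$ throughout, and we put $\tau_s=T$. At $(T,r_1)$, the off-diagonal part of $\mathcal G$ tends to zero and
$$
\mathcal G^0{}_0\to-\kappa_g[\bar\rho+Q+P(\bar y+\Phi_1)].
$$
Taking $\Phi_1$ large makes $I$ as large as desired. This proves the main result:

**Result 3.** *Assume (2.21). For every $j$ and every $\varepsilon>0$, there is an analytic, spherically symmetric solution on $0\le\tau<\tau_s$, $r\le r_*$. It has a regular centre, the principal square root and slices spacelike for both metrics, and it satisfies the following.*

1. *At $\tau=0$ the density is exactly $\bar\rho$ and the metrics are bidiagonal. They differ from FLRW by less than $\varepsilon$, together with all derivatives up to order $j$.*
2. *Every dust worldline has proper length less than $\varepsilon$, and $|\rho/\bar\rho-1|<\varepsilon$ everywhere. Outside the shell $|r-r_1|<\varepsilon$, both metrics stay within $\varepsilon$ of FLRW.*
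3. *The invariant $I$ exceeds $1/\varepsilon$ somewhere. If $\lambda>0$, then $I\to+\infty$ along a dust worldline as $\tau\to\tau_s$.*

Both (2.21) and $\lambda>0$ hold at all sufficiently early times on the finite branch, for every model with $\beta_1>0$. For the observationally viable $\beta_1\beta_2$ model of [12], they hold throughout the gradient-unstable epoch (appendix A).

There is no conflict with the uniqueness statement of [12], which assumes homogeneity and bidiagonality at all times. Our solutions have these properties initially and then lose them.

### 2.4 Generalization: a compact universe

Let the background be spatially flat, with $\bar H\ne0$, on a rectangular three-torus. Take $k=0$ and let $r$ be a Cartesian coordinate. The evolution equations are unchanged, except that $R=a$ and there are no $1/r$ terms.

Choose $r_*$ small, such that the side length of the torus is a multiple of $2r_*$. Replace $\Omega$ by the strip $|\operatorname{Im}z|<w+2w_2$, and replace $\psi_0$ by the convergent sum of its translates by multiples of $2r_*$. It is then even about both $0$ and $r_*$.

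Only the periodicity of the constraint solution needs a new argument. Take $\rho$ and $\Theta$ constant, and integrate the $r$-components of (2.7a) from the background values at $r=0$. These equations are regular and include
$$
\begin{aligned}
R_1'&=\Theta R_0+\tfrac12R\,[\mu-\kappa_g(\rho+Q+P\tilde A)],\\
\tilde R_1'&=(\Theta-\Delta_r)\tilde R_0+\tfrac12\tilde R\,[\tilde\mu\tilde A-\kappa_f(W\tilde A+P)/y^2].
\end{aligned}
$$
At the background,
$$
\frac{\partial(R_1,\tilde R_1)|_{r_*}}{\partial(\rho,\Theta)}=r_*\begin{pmatrix}-\kappa_g/2&\bar H\\0&\bar H\end{pmatrix}+O(r_*^2),
$$
which is invertible for small fixed $r_*$. By the implicit function theorem, a change of $O(w^{n/4})$ in $\rho$ and $\Theta$ gives $R_1=\tilde R_1=0$ at $r_*$.

The equations are invariant under reflection about $0$ and about $r_*$, with $R_1$ and $\tilde R_1$ changing sign. The solution is therefore periodic. Continuing it along vertical segments gives the same estimates as in section 2.3, and the rest of the proof is unchanged.

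**Result 4.** *For a flat background with $\bar H\ne0$, Result 3 also holds for plane-symmetric solutions on the whole three-torus. The shell is replaced by finitely many thin slabs, and the initial density is a constant within $\varepsilon$ of $\bar\rho$.*

## 3 Summary and outlook

The gradient instability of bimetric dust cosmology is a property of the full field equations. It is not a gauge effect, since it drives a curvature scalar beyond any bound. Nonlinear terms do not saturate it, since the amplitude of the growing mode drops out of the discriminant (2.13). A homogeneous overdensity escapes it only because it has no radial gradients. A bounded density contrast is also no test of stability: in Result 3 it stays arbitrarily small up to the singularity.

The exact criterion also shows what remains of the cosmological Vainshtein mechanism. At a regular centre and at high density, the equations are hyperbolic if $y$ lies between $5/2$ and $5$ times its FLRW value (appendix A). Result 2 provides exact solutions with such cores, in the spirit of [9]. They are a finite distance from FLRW, and we have not shown that a whole universe can remain in this state.

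Our statements concern the classical equations with dust, and they use arbitrarily short wavelengths. They do not address an ultraviolet completion, nor models whose unstable epoch lies above the cutoff [8]. We have not studied weak continuation past the singularity or the extension to fluids with pressure.

## Appendix A: Bimetric cosmology

On the dynamical branch, $q_a=0$ and $\mu=y^2\tilde\mu$, and the second line of (2.20) holds everywhere. Hence $D=-\kappa_g\rho$, and (2.14) gives
$$
Z_0=PD_y,\qquad N-y=\frac{3\kappa_g\rho}{D_y},\qquad c^2=1-\frac{2P_yD}{PD_y}+\frac{6\chi D}{PD_y^2}. \tag{A.1}
$$
For the $\beta_1\beta_2$ model, set $u:=\beta_2y/\beta_1$ and $\varsigma:=\kappa_gy^2/\kappa_f$. Then
$$
c^2=\frac{9(1+2u)\varsigma^2+(12+48u+90u^2+72u^3)\varsigma-(1+6u+6u^2)}{(1+2u)\,[1+3\varsigma(1+2u)]^2}. \tag{A.2}
$$
The numerator is proportional to the linear instability polynomial quoted from [8] in appendix A of [12], provided the prefactor $6B_2$ of $y^2$ printed there is read as $6B_1$.

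**Sign of $\lambda$.** Suppose $P>0$, $D_y>0$ and $P_y\le0$. Then $N>y$ and $(PD)_y=PD_y-\kappa_g\rho P_y>0$. If $c^2<0$, then $Z_1<0$, so (2.14) forces $\mathcal A_2<0$ and hence $\lambda>0$.

These assumptions hold for flat or closed $\beta_1\beta_2$ models with $\beta_1>0\ge\beta_2$, including the viable model $B_1=13.1$ of [12]. Indeed, $\mu>0$ gives $\beta_1+3\beta_2y>0$. Therefore $P>0$ and $D_y=3\kappa_gP+\kappa_f\beta_1/y^2>0$.

**High density.** Let $\beta_1>0$ and $y\to0$ at fixed $x:=\kappa_g\rho y/(\kappa_f\beta_1)$. At a regular centre,
$$
D\simeq-\frac{\kappa_f\beta_1}{y},\qquad Z_0\simeq\frac{\kappa_f\beta_1^2}{y^2},\qquad \mathcal A_2\simeq-\frac{2\kappa_f\beta_1^2}{3y^3}.
$$
Equation (2.14) then gives
$$
N/y\to5-x,\qquad c^2\to(2x-5)/3. \tag{A.3}
$$
The finite branch has $x\to1$, so $N/y\to4$, $c^2\to-1$ and $\lambda y\to2/3$. Hyperbolic cores with $N>0$ exist for $5/2<x<5$.

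## Appendix B: Detailed calculations

Write $\mathrm{vol}:=e^0\wedge e^1$, $m^a:=b_1e^a+b_2\tilde e^a$ and $\delta_a:=Rq_a$.

**Derivation of (2.10).** Any vector-valued one-form satisfies $Y^b\wedge e^a+e^b\wedge Y^a=(\operatorname{tr}Y)\,e^b\wedge e^a$. Equations (2.6) and (2.7a) give $d(R^3\mu)=R^aJ_a$. Apply $\nabla$ to the second equation of (2.7a), using $\nabla\nabla R_a=-R_{\bar a}\,d\omega$ and $dR\wedge e_a=R_{\bar a}\mathrm{vol}$. The integrability condition is
$$
2RR_{\bar a}(d\omega-\mathcal K\,\mathrm{vol})=\nabla J_a-2\kappa_gR\,\Pi\,dR\wedge e_a, \tag{B.1}
$$
and likewise for $f$.

The dust part of $J_a$ is covariantly closed by (2.9). For the rest, use $\nabla\tilde e^a=\Delta\wedge\tilde e^{\bar a}$, $\tilde\nabla e^a=-\Delta\wedge e^{\bar a}$ and
$$
d\big[R^2(b_n+yb_{n+1})\big]=2R(b_n\,dR+b_{n+1}\,d\tilde R).
$$
This gives
$$
\begin{aligned}
\nabla J^a-2\kappa_gR\,\Pi\,dR\wedge e^a&=\kappa_gR^2\big[P\Delta\wedge\tilde e^{\bar a}+2(q\!\cdot\!\tilde e)\wedge m^a\big],\\
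\tilde\nabla\tilde J^a-2\kappa_f\tilde R\,\tilde\Pi\,d\tilde R\wedge\tilde e^a&=-\kappa_fR^2\big[P\Delta\wedge e^{\bar a}+2(q\!\cdot\! e)\wedge m^a\big].
\end{aligned}\tag{B.2}
$$
For $Y=e$ or $Y=\tilde e$, (2.2) gives $m_a\wedge Y^a=0$, and hence $q_bm^{\bar b}\wedge Y^{\bar a}=-(q\cdot Y)\wedge m^a$. Thus (2.10) makes both lines of (B.2) vanish. It is the only solution when $P\neq0$.

**Derivation of (2.11).** Subtracting the two versions of (2.7a) gives
$$
\nabla\delta_a=E_a-\tilde R_{\bar a}\Delta,\qquad E_a:=\tfrac12R\,(X_f\tilde e_a-X_ge_a+\kappa_g\rho\,n_ae^1), \tag{B.3}
$$
where
$$
X_f:=y\tilde\mu-\kappa_fW/y+\kappa_gP,\qquad X_g:=\mu-\kappa_gQ+\kappa_fP/y.
$$
Differentiating $R^2P\Delta=2R\,\delta_am^{\bar a}$ gives
$$
\begin{aligned}
R^2P\,d\Delta={}&2R\,E_a\wedge m^{\bar a}+2R\,(b_1\,\delta\!\cdot\! e-b_2\,\delta\!\cdot\!\tilde e)\wedge\Delta\\
&+2(\beta_1dR+\beta_2d\tilde R)\wedge\delta_ae^{\bar a}+2(\beta_2dR+\beta_3d\tilde R)\wedge\delta_a\tilde e^{\bar a}.
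\end{aligned}\tag{B.4}
$$
The wedge products follow from
$$
\begin{aligned}
e^a\wedge e^{\bar b}&=-g^{ab}\,\mathrm{vol}, & \tilde e^a\wedge e^{\bar b}&=-s^{ab}\,\mathrm{vol},\\
e^a\wedge\tilde e^{\bar b}&=-\hat s^{ab}\,\mathrm{vol}, & \tilde e^a\wedge\tilde e^{\bar b}&=-g^{ab}\det s\,\mathrm{vol}.
\end{aligned}
$$
With $\gamma:=\mu-y^2\tilde\mu$, (2.6) gives $2R^a\delta_a=R^2\gamma-\delta^2$ and $2\tilde R^a\delta_a=R^2\gamma+\delta^2$. Therefore
$$
\begin{aligned}
P\,d\Delta/\mathrm{vol}={}&X_g(2b_1+b_2\operatorname{tr}s)-X_f(b_1\operatorname{tr}s+2b_2\det s)-\kappa_g\rho\,(b_1+b_2s^0{}_0)\\
&-\gamma(\beta_1+\beta_2\operatorname{tr}s+\beta_3\det s)+\Sigma .
\end{aligned}\tag{B.5}
$$
Subtracting $P(\mathcal K-\tilde{\mathcal K}\det s)$ leaves
$$
\Sigma-\kappa_g\rho\,(b_1-P/2+b_2s^0{}_0)+c_0+c_1\operatorname{tr}s+c_2\det s,
$$
with
$$
\begin{aligned}
c_0&=y^2\chi+\kappa_gb_1(yP-2Q)+3\kappa_fb_1P/y,\\
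c_1&=-y\chi+\kappa_g(P^2/2-2b_1P-b_2Q)+\kappa_f\big[(b_1W+2b_2P)/y-P^2/(2y^2)\big],\\
c_2&=\chi-b_2D_y .
\end{aligned}
$$
Here $P_y=2b_2$ and $D_y=3\kappa_gP-\kappa_f(2W/y-P/y^2)$. These coefficients satisfy
$$
c_0+2yc_1+y^2c_2=-2PD,\qquad c_1+yc_2=-\tfrac12(PD)_y .
$$
Substituting $s=y\mathbb 1+h$ yields
$$
P\big[d\Delta-(\mathcal K-\tilde{\mathcal K}\det s)\,\mathrm{vol}\big]=-\tfrac12\,\mathcal C\,\mathrm{vol}. \tag{B.6}
$$
Given (2.7b) for $g$, the same equation for $f$ is thus equivalent to $\mathcal C=0$.

**Evolution equations.** The components of (2.10) are
$$
\begin{aligned}
\Delta_\tau&=\tfrac2P\,[\,q_0b_2v+q_1(b_1\alpha+b_2\tilde\alpha)],\\
\Delta_r&=\tfrac2P\,[\,q_0(b_1A+b_2\tilde A)+q_1(b_1B+b_2\tilde B)].
\end{aligned}
$$
Equation (2.5) gives $\dot A=\alpha\Theta$ and
$$
\begin{gathered}
\dot B=\alpha',\qquad \dot{\tilde B}=\tilde\alpha'+\Delta_\tau\tilde A+(\Theta-\Delta_r)v,\\
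\dot{\tilde A}=v'+\Delta_\tau\tilde B+(\Theta-\Delta_r)\tilde\alpha .
\end{gathered}\tag{B.7}
$$
Set $\Gamma:=\tilde\alpha(H+q_0)+v\tilde R_1/R$. Equations (2.7), (2.9) and (B.3) give
$$
\begin{aligned}
\dot\Theta&=\alpha A\mathcal K,\qquad \dot\rho=-\alpha\rho\,(\Theta/A+2H),\qquad \dot a=\alpha aH,\qquad \dot y=\Gamma-\alpha yH,\\
\dot H&=-\alpha H^2-\tfrac12\alpha(\mu-\kappa_gQ)+\tfrac12\kappa_gP\tilde\alpha,\qquad \dot R_1=-\tfrac12\kappa_gRPv,\\
\dot q_0&=-\alpha Hq_0+\tfrac12(\alpha X_g-\tilde\alpha X_f)-\Delta_\tau\tilde R_1/R,\\
\dot q_1&=-\alpha Hq_1+\tfrac12vX_f-(H+q_0)\Delta_\tau,\\
\dot\mu&=-3\alpha H\mu+\kappa_g\big[H(\alpha Q+\tilde\alpha P)+PR_1v/R\big],\\
\dot{\tilde\mu}&=-3\tilde\mu\Gamma/y+\kappa_f\big[W\Gamma+\alpha P(H+q_0)\big]/y^3 .
\end{aligned}\tag{B.8}
$$
The product $\alpha A\mathcal K$ is evaluated with (2.16). The only terms divided by $R$ are multiples of $v$ and $\Delta_\tau$, which are odd. This establishes the form (2.19).

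**Propagation of the constraints.** By (B.8), the quantity $R^3\mu-R(k-R_aR^a)$ has $\tau$-derivative equal to $\dot R/R$ times itself, and likewise for $f$. So (2.6) is preserved.

Let $\theta^I$ be the six one-forms given by the left minus the right sides of (2.7a) in the two sectors. Their $\tau$-components vanish by (B.8). In deriving (B.1)–(B.6), we used (2.7a) only to substitute for $dR$, $d\tilde R$, $dR_a$ and $d\tilde R_a$. Those identities therefore hold up to terms of the form $\theta^J\wedge(\text{one-form})$.

Modulo such terms, (B.6) gives the $f$-version of (2.7b). Then (B.1) and (B.2) show that four of the $d\theta^I$ vanish. The other two vanish because $J_a\wedge e^a=\tilde J_a\wedge\tilde e^a=0$ by (2.2). Hence, at each $r$ with $R>0$, the components $\theta^I_r$ obey a homogeneous linear differential equation in $\tau$. They remain zero if they are zero initially.

**Initial data.** For $k=1$, $A=1$ and $B=0$, solve (2.6) for $R_1,\tilde R_1>0$. The remaining constraints are equivalent to
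$$
\begin{aligned}
R'&=R_1,\qquad \tilde R'=\tilde R_0\tilde B+\tilde R_1\tilde A,\qquad R_0'=\Theta R_1+\tfrac12\kappa_gRP\tilde B,\\
(Rq_0)'&=\Theta Rq_1-\tfrac12RX_f\tilde B-\Delta_r\tilde R_1,\\
(R^3\mu)'&=\kappa_gR^2\big[(\rho+Q)R_1+P(R_0\tilde B+R_1\tilde A)\big],\\
(\tilde R^3\tilde\mu)'&=\kappa_fR^2\big[W\tilde R'+P\tilde R_1\big].
\end{aligned}\tag{B.9}
$$
Here $q_1=R\,(\gamma+2Hq_0+q_0^2)/(R_1+\tilde R_1)$. For $\mathbf u:=(a,y,H,q_0,\mu,\tilde\mu)$, the system has the form $r\mathbf u'=\mathbf f(r,\mathbf u)$, with $\mathbf f$ analytic. At $r=0$,
$$
\begin{aligned}
a\,\mathbf f=\Big(&a(1-a),\ \ \tilde A-y,\ \ \Theta-H,\ \ -q_0\big[1+2(b_1+b_2\tilde A)/P\big],\\
&\kappa_g(\rho+Q+P\tilde A)-3\mu,\ \ \kappa_f(W\tilde A+P)/y^3-3\tilde A\tilde\mu/y\Big).
\end{aligned}
$$
Its zero is (2.20). The Jacobian there is $-\mathsf M$, where $\mathsf M$ is triangular with diagonal $(1,1,1,3,3,3)$.

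The deviation $\boldsymbol\xi$ from this zero satisfies
$$
\boldsymbol\xi(r)=\int_0^1t^{\mathsf M-1}\,(\mathbf f+\mathsf M\boldsymbol\xi)(tr)\,dt .
$$
For small $d$, the right side is a contraction on a small ball of holomorphic functions on $|r|<d$, and also of continuous functions on $[0,d]$. The solution is therefore unique, analytic and even. It depends in a Lipschitz manner on the free profiles in either supremum norm. Away from the centre the system is regular, which gives the continuous dependence used in Result 2.

## Appendix C: An existence lemma

This is a quantitative variant of the abstract Cauchy–Kovalevskaya theorem [19]. For an open set $\Omega\subset\mathbb C$, let $\Omega_\sigma$ be the set of points at distance greater than $\sigma$ from its complement. Let $|\cdot|_\sigma$ be the supremum norm on $\Omega_\sigma$. All functions are holomorphic and have the prescribed parities or period.

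**Lemma.** *Let $\mathcal T(\tau):=e^{\tau\mathsf J\partial_z}$ satisfy $|\mathcal T(\tau)U|_{\sigma+\nu|\tau|}\le|U|_\sigma$. Suppose that, for $0\le\sigma<\sigma'\le\sigma_0$ and $|U|_\sigma,|U^*|_\sigma\le\varrho$,*
$$
|\mathcal F[U]|_{\sigma'}\le\frac{\eta}{\sigma'-\sigma},\qquad |\mathcal F[U]-\mathcal F[U^*]|_{\sigma'}\le\frac{\eta\,|U-U^*|_\sigma}{\sigma'-\sigma}. \tag{C.1}
$$
*Suppose also that $|U_0|_0\le\varrho/2$, that $8\eta T\le\varrho\sigma_*$, and that $(\nu+16\eta)T+\sigma_*<\sigma_0$. Then $\dot U=\mathsf J\partial_zU+\mathcal F[U]$ with $U(0)=U_0$ has a solution on $[0,T]\times\Omega_{\sigma_0}$, and*
$$
|U(\tau)-\mathcal T(\tau)U_0|_{\sigma_0}\le4\eta T/\sigma_* .
$$

*Proof.* Set $U^0:=\mathcal T(\tau)U_0$ and
$$
U^{i+1}:=U^0+\int_0^\tau\mathcal T(\tau-\tau')\,\mathcal F[U^i(\tau')]\,d\tau' .
$$
Define
$$
g_i:=\sigma-(\nu+16\eta)\tau-\sigma_*(1-2^{-i}),\qquad M_i:=\sup_{g_i>0}\,g_i\,|U^{i+1}(\tau)-U^i(\tau)|_\sigma,
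$$
with $\sigma\le\sigma_0$ and $0\le\tau\le T$. We show by induction that $|U^i|_\sigma\le\varrho$ where $g_i>0$, and that $M_i\le4^{-i}\eta T$.

For $i=0$ this follows from the first bound in (C.1). For $i\ge1$, the integrand at time $\tau'$ is needed at $\sigma'=\sigma-\nu(\tau-\tau')$. There $g_i$ takes the value $g':=g_i+16\eta(\tau-\tau')$. Apply (C.1) between $\sigma'-g'/2$ and $\sigma'$, and use $g_{i-1}\ge g_i$:
$$
|U^{i+1}-U^i|_\sigma\le\int_0^\tau\frac{4\eta M_{i-1}}{g'^2}\,d\tau'\le\frac{M_{i-1}}{4g_i}.
$$
Where $g_{i+1}>0$, we have $g_i>2^{-i-1}\sigma_*$, and so $|U^{i+1}-U^i|_\sigma\le2^{1-i}\eta T/\sigma_*$. These bounds sum to $4\eta T/\sigma_*\le\varrho/2$. This closes the induction and proves convergence. ∎

In our applications, $\mathcal F$ is built from holomorphic maps, and the iteration preserves parity and reality. The same proof works for complex $|\tau|\le T$, so the solutions are analytic in $\tau$.

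To verify (C.1), note that terms $\partial_z\mathsf F(U)$ satisfy it by Cauchy's estimate. Terms with bound and Lipschitz constant $C$ satisfy it with $\eta=C\sigma_0$. Finally, if $\Omega_{\sigma_0}$ contains the disc $|z|\le d/2$, the maximum principle gives $|\mathsf F/z|_\sigma\le(2/d)|\mathsf F|_\sigma$ for odd $\mathsf F$.
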